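\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\pn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Sharp stability of synchronicity]{Sharp stability of synchronicity for quantum non-local games}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a quantum, approximately quantum or quantum commuting no-signalling correlation which fails the concurrency test with probability $\eps$ lies within $120\sqrt{\eps}$ of a tracial concurrent correlation of the same class. The inputs and outputs may be classical or quantum, and of any finite size. The exponent $1/2$ is optimal. For classical inputs and outputs, it replaces the exponent $1/4$ in the rounding theorem for almost synchronous correlations, and we show that it is optimal for the values of synchronous games as well. The case $\eps=0$ yields necessary and sufficient tracial descriptions of the concurrent correlations in each class, and answers a question of Brannan, Harris, Todorov and Turowska on amenable traces.
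\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much of the traffic between non-local games and operator algebras passes through one theorem. Two separated players receive questions $x,y$ from a finite set $X$, and return answers $a,b$ from a finite set $A$ with probability $p(a,b|x,y)$. The correlation $p$ is \emph{synchronous} if equal questions always receive equal answers. Paulsen, Severini, Stahlke, Todorov and Winter \cite{psstw} showed that a synchronous quantum commuting correlation has the form $p(a,b|x,y)=\tau(e_{x,a}e_{y,b})$, for a trace $\tau$ and projection-valued measures $(e_{x,a})_{a\in A}$. Finite dimensional traces correspond to quantum correlations, and amenable traces to their limits \cite{kps}.

When questions and answers are quantum states, the behaviour of the players is a quantum no-signalling (QNS) correlation $\Gamma : M_X\otimes M_X\to M_A\otimes M_A$ \cite{dw,tt}. Brannan, Harris, Todorov and Turowska \cite{bhtt} proposed \emph{concurrency} as the counterpart of synchronicity in this setting: $\Gamma$ should send the maximally entangled state $J_X$ to the maximally entangled state $J_A$. Their main theorem \cite[Theorem 4.1]{bhtt} states that a concurrent quantum commuting correlation arises from a trace. For $A=X$, they obtained a converse in terms of a subalgebra $\cl C_X$ of the Brown algebra \cite[Theorem 4.3]{bhtt}, and asked whether the approximately quantum class is then described by the amenable traces of $\cl C_X$.

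No finite experiment can certify that a test is passed with probability exactly one, so it is important to know what remains of these theorems when the test fails with a small probability $\eps$. For classical questions and answers, Vidick \cite{vidick} proved that a quantum correlation is within a power of $\eps$ of a synchronous one, uniformly in $X$, $A$ and the dimension. Lin \cite{lin} and Marrakchi and de la Salle \cite{mdls} extended this to commuting operators. The best bound known to us is the bound $O(\eps^{1/4})$ of \cite{mdls}, which also underlies Culf's recent work on projection games \cite{culf}. We are not aware of any such estimate for concurrent correlations.

In this paper we determine the optimal rate, in the classical and the quantum setting at once. We allow the inputs and the outputs to be described by arbitrary finite dimensional C*-algebras, and write $\eps(\Gamma)$ for the probability that $\Gamma$ fails the concurrency test; for QNS correlations, $\eps(\Gamma)=1-\Tr(\Gamma(J_X)J_A)$. Our main result (Theorem \ref{th_main}) associates with each quantum, approximately quantum or quantum commuting correlation $\Gamma$ a concurrent correlation $\Gamma_\sigma$ of the same class, given by a trace $\sigma$, such that
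\begin{equation}\label{eq_intro}
\|\Gamma(\omega)-\Gamma_\sigma(\omega)\|_1\leq 120\sqrt{\kappa\,\eps(\Gamma)}.
\end{equation}
Here $\omega$ is any input state, possibly entangled with a reference system, whose two marginals are at most $\kappa$ times those used in the test. The same holds for local correlations under a divisibility condition, which for QNS correlations is necessary. The dependence on $\eps$ and on $\kappa$ in (\ref{eq_intro}) is optimal; we have not tried to optimise the constant.

For classical games, (\ref{eq_intro}) improves the exponent in \cite[Theorems 0.1 and 2.1]{mdls} from $1/4$ to $1/2$ (Corollary \ref{c_class}). No further improvement is possible. This is so even with three questions and two answers (Proposition \ref{p_three}), and even if one only wishes to compare the values of games: there are synchronous games with quantum value $1-O(n^{-2})$ on which every synchronous strategy loses with probability at least $c/n$ (Theorem \ref{th_games}). At $\eps=0$ we obtain necessary and sufficient tracial descriptions for all four classes, with no relation imposed between $X$ and $A$ (Theorem \ref{th_exact}), and an affirmative answer to the question on $\cl C_X$ (Corollary \ref{c_brown}).

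Like the earlier proofs, ours slices the shared state along its spectral projections, an idea of Connes \cite{connes} brought to non-local games by Slofstra and Vidick \cite{sv}. The slicing creates an error whose $L^2$-norm has order $\eps^{1/4}$. We measure this error instead in a weaker norm, in which one integrates over the slices before taking the Hilbert space norm, and find that it then has order $\eps^{1/2}$. The weaker norm controls the component of the error that can interfere with the original state. The other component affects the statistics only through the square of its length.

Section \ref{s_prel} fixes the terminology and reduces the problem to finite von Neumann algebras. Section \ref{s_round} contains the rounding construction and its analysis. In Section \ref{s_main} we prove the stability theorem and derive the tracial descriptions. Section \ref{s_sharp} treats synchronous games and the optimality of the bounds.

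\subsection*{Note on related work}
Correlations between arbitrary finite dimensional C*-algebras, the universal C*-algebra $\cl C$ used below, and a relation between its traces and an exact synchronicity condition are studied by Bochniak, Kasprzak and So\l tan \cite{bks}. They prove that $\cl C$ has the lifting property, which offers another route to the amenability statement in Theorem \ref{th_exact}. Exact concurrency is developed further in \cite{bhtt2}, and a different quantisation of synchronicity is given in \cite{goldberg}. Results of \cite{bhtt} are numbered as in its arXiv version of June 2021.

\section{Preliminary notions and results}\label{s_prel}

For a finite set $X$, we write $M_X$ for the algebra of $X\times X$ matrices, $\cl D_X$ for its diagonal, $\epsilon_{x,x'}$ for its matrix units and $\tr$ for its normalised trace. We set $\mathfrak m_X=|X|^{-1/2}\sum_x e_x\otimes e_x$, and let $J_X$ be the projection onto $\bb C\mathfrak m_X$. Inner products are linear in the first variable, \emph{ucp} stands for unital completely positive, and traces on C*-algebras are states. A \emph{tracial von Neumann algebra} is one equipped with a faithful normal trace $\tau$, and $\|m\|_2=\tau(m^*m)^{1/2}$. Recall that $0\leq m\leq m'$ implies $\|m\|_2\leq\|m'\|_2$.

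\subsection{Correlations and the concurrency defect}

Throughout, we fix block diagonal algebras
$$\cl X=\bigoplus_k M_{X_k}\subseteq M_X,\qquad \cl A=\bigoplus_l M_{A_l}\subseteq M_A,$$
and a faithful trace $\mu$ on $\cl X$. Integrals with respect to $du$ are over the unitary group of $\cl A$, with its Haar probability measure.

A channel $\Gamma$ from $\cl X\otimes\cl X$ to $\cl A\otimes\cl A$ is specified by a ucp map $\Gamma^*:\cl A\otimes\cl A\to\cl X\otimes\cl X$. If $R$ is a finite set and $\omega$ is a state on $\cl X\otimes\cl X\otimes M_R$, we write $\Gamma(\omega)=\omega\circ(\Gamma^*\otimes\id)$. Functionals are identified with matrices through the pairing $\Tr(ST^{\rm t})$, so that their norm is the trace norm $\|\cdot\|_1$.

The channel $\Gamma$ is a \emph{quantum commuting} correlation if there are a von Neumann algebra $\cl M\subseteq\cl B(H)$, a unit vector $\zeta\in H$ and ucp maps $\Phi:\cl A\to\cl X\otimes\cl M$ and $\Psi:\cl A\to\cl X\otimes\cl M'$ such that
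$$\Gamma^*(a\otimes b)=\sum_{i,j}\langle m_im_j'\zeta,\zeta\rangle\, x_i\otimes y_j$$
whenever
\begin{equation}\label{eq_expand}
\Phi(a)=\sum_i x_i\otimes m_i,\qquad \Psi(b)=\sum_j y_j\otimes m'_j.
\end{equation}
It is \emph{quantum} if one can take $H=H_1\otimes H_2$ finite dimensional and $\cl M=\cl B(H_1)\otimes 1$. It is \emph{approximately quantum} if it is a limit of quantum correlations, and \emph{local} if it is a convex combination of product channels. These convex sets are denoted by $\cl Q_{\rm qc}$, $\cl Q_{\rm q}$, $\cl Q_{\rm qa}$ and $\cl Q_{\rm loc}$. For $\cl X=M_X$ and $\cl A=M_A$ they are the classes of \cite{tt,bhtt}, the stochastic operator matrices used there being the Choi matrices of $\Phi$ and $\Psi$.

Let $\omega_\mu$ be the state on $\cl X\otimes\cl X$ given by $\omega_\mu(x\otimes y^{\rm t})=\mu(xy)$, and consider the projection
$$\Pi=\int u\otimes (u^*)^{\rm t}\,du=\sum_l J_{A_l}\in\cl A\otimes\cl A.$$

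\begin{definition}\label{d_defect}
The \emph{defect} of $\Gamma$ is the number $\eps(\Gamma)=1-\Gamma(\omega_\mu)(\Pi)$, and $\Gamma$ is \emph{concurrent} if $\eps(\Gamma)=0$. A state on $\cl X\otimes\cl X\otimes M_R$ is \emph{$\kappa$-bounded} if its restrictions to both copies of $\cl X$ are dominated by $\kappa\mu$.
\end{definition}

If $\cl X=M_X$ and $\cl A=M_A$, concurrency means that $\Gamma(J_X)=J_A$. If $\cl X=\cl D_X$ and $\cl A=M_A$, it means that $\Gamma(\epsilon_{x,x}\otimes\epsilon_{x,x})=J_A$ for all $x$. These are the two notions of \cite{bhtt}. If $\cl X=\cl D_X$ and $\cl A=\cl D_A$, then $\Gamma$ is a classical correlation $p$ and
\begin{equation}\label{eq_classdef}
\eps(p)=\sum_x\mu(x)\sum_{a\neq b}p(a,b|x,x),
\end{equation}
so concurrency is synchronicity. Since $\mu$ is faithful, every state is $\kappa$-bounded for some $\kappa$.

\subsection{Standard models}

A \emph{model} is a quadruple $(\cl M,\xi,\Phi,\Psi)$, where $\cl M$ is a tracial von Neumann algebra, $\xi\in\cl M$ is a positive element with finite spectrum and $\|\xi\|_2=1$, and $\Phi,\Psi:\cl A\to\cl X\otimes\cl M$ are ucp maps. Its correlation is defined, in the notation (\ref{eq_expand}), by
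\begin{equation}\label{eq_model}
\Gamma^*(a\otimes b^{\rm t})=\sum_{i,j}\tau(m_i\xi m'_j\xi)\,x_i\otimes y_j^{\rm t}.
\end{equation}
Letting the players act on $L^2(\cl M)$ from the left and from the right, we see that $\Gamma\in\cl Q_{\rm qc}$, and that $\Gamma\in\cl Q_{\rm q}$ if $\cl M$ is finite dimensional. We regard $\cl M$ as a subalgebra of $\cl N=\cl X\otimes\cl M$, and denote the trace $\mu\otimes\tau$ again by $\tau$. Then
\begin{equation}\label{eq_defmodel}
1-\eps(\Gamma)=\int\tau\bigl(\Phi(u)\xi\Psi(u)^*\xi\bigr)\,du.
\end{equation}

Let $\cl C=\cl C(\cl X,\cl A)$ be the universal unital C*-algebra generated by the coefficients of a unital *-homomorphism $\cl A\to\cl X\otimes\cl C$ (see \cite{bks}). A trace $\sigma$ on $\cl C$ gives, through its GNS representation, a model in which $\xi=1$ and $\Phi=\Psi$ is a *-homomorphism. We denote its correlation by $\Gamma_\sigma$. By the universal property, the correlation of every such model is of this form. The map $\sigma\mapsto\Gamma_\sigma$ is affine and weak* continuous, and $\Gamma_\sigma$ is concurrent by (\ref{eq_defmodel}). We call $\sigma$ \emph{finite dimensional} (resp.\ \emph{abelian}) if it factors through a finite dimensional (resp.\ abelian) *-representation.

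For classical correlations, an approximation of the kind given in part (ii) of the next lemma is due to Lin \cite{lin}.

\begin{lemma}\label{l_models}
\begin{itemize}
\item[(i)] Every element of $\cl Q_{\rm q}$ has a model over a matrix algebra.
\item[(ii)] Every element of $\cl Q_{\rm qc}$ is a limit of correlations with models over ${\rm II}_1$ factors.
\item[(iii)] Every model $(\cl M,\xi,\Phi,\Psi)$ has the same correlation as a model $(\cl M\otimes M_n,\sqrt n\,\xi\otimes\epsilon_{1,1},\pi,\rho)$ in which $\pi$ and $\rho$ are *-homomorphisms.
\end{itemize}
\end{lemma}

\begin{proof}
(i), (ii) Let $\Gamma$ be given by $\cl M$, $\zeta$, $\Phi$ and $\Psi$. Compressing by the product of the projections onto $\overline{\cl M'\zeta}$ and $\overline{\cl M\zeta}$ leaves $\Gamma$ unchanged, so we may assume that $\zeta$ is cyclic and separating for $\cl M$. Let $\mathsf J$ be its modular conjugation. The map $m\mapsto\mathsf Jm^*\mathsf J$ is a *-anti-isomorphism of $\cl M$ onto $\cl M'$. Hence $\Gamma$ has the form (\ref{eq_model}) for two ucp maps into $\cl X\otimes\cl M$, with $\tau(m\xi m'\xi)$ replaced by
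$$s(m,m')=\langle\mathsf Jm'^*\zeta,m^*\zeta\rangle.$$

If $\cl M$ is finite, we may identify $H$ with $L^2(\cl M,\tau)$ and $\zeta$ with a positive unit vector $\xi$, so that $s(m,m')=\langle m\xi m',\xi\rangle$. In the quantum case $\cl M$ is a matrix algebra, and (i) follows. For an arbitrary finite $\cl M$, approximate $\xi$ in $L^2$ by positive elements with finite spectrum, and embed $\cl M$ in a ${\rm II}_1$ factor in a trace preserving way (for instance, in its free product with the hyperfinite factor).

In general we use Haagerup's reduction theorem \cite[Theorem 2.1]{hjx}. It provides a von Neumann algebra $\cl R\supseteq\cl M$, a faithful normal state $\varphi$ on $\cl R$ extending the vector state of $\zeta$, and an increasing sequence of finite von Neumann subalgebras $\cl R_k$ with weak* dense union, such that $\cl M$ and each $\cl R_k$ are ranges of $\varphi$-preserving normal conditional expectations. Let $\cl E_k$ be the expectation onto $\cl R_k$. By \cite{takesaki}, the modular conjugation of $\varphi$ restricts to those of these subalgebras, and so the same is true of the form $s$. On the GNS space of $\varphi$, the maps $\cl E_k$ induce projections increasing to the identity; thus $s(\cl E_k(m),\cl E_k(m'))\to s(m,m')$. Composing the two ucp maps with $\id\otimes\cl E_k$ reduces (ii) to the finite case.

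(iii) Extend $\Phi$ to $M_A$ using the conditional expectation onto $\cl A$. Let $B\in M_A(\cl N)$ be the square root of its Choi matrix, and set $n=|A|^2$. The column $v=(B_{c,a})_{(a,c)\in A\times A}$ satisfies $v^*(S\otimes I_A\otimes 1)v=\Phi(S)$ for $S\in M_A$. In particular $v^*v=1$ and, as $M_n(\cl N)$ is finite, $v$ is the first column of a unitary $U\in M_n(\cl N)$. The *-homomorphism $\pi(S)=U^*(S\otimes I_A\otimes1)U$ has $\Phi$ as its $(1,1)$-entry. Construct $\rho$ from $\Psi$ in the same way. Only these entries contribute to (\ref{eq_model}).
\end{proof}

\section{Rounding of a standard model}\label{s_round}

\subsection{Pairs of spectral families}

A \emph{step function} will mean a function $t\mapsto y_t$ on $(0,\infty)$ that is constant on each of finitely many bounded intervals and vanishes elsewhere. If it takes values in a Hilbert space, we set
$$\pn{y}=\sup_\theta\left\|\int_0^\infty\theta(t)y_t\,dt\right\|,$$
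where $\theta$ runs over the measurable complex functions with $|\theta|\leq1$. This is the Pettis norm of $y$. Step functions with values in a tracial von Neumann algebra $\cl N$ are viewed as $L^2(\cl N)$-valued, and for them $\pn{y^*}=\pn{y}$.

\begin{lemma}\label{l_cs}
Let $\cl H$ be a Hilbert space with commuting left and right actions of $\cl N$, and let $\Omega\in\cl H$ satisfy
\begin{equation}\label{eq_bdd}
\|x\Omega\|\leq\sqrt\kappa\,\|x\|_2,\qquad\|\Omega x\|\leq\sqrt\kappa\,\|x\|_2,\qquad x\in\cl N.
\end{equation}
Then, for all $\cl N$-valued step functions $a$ and $b$,
$$\pn{a^*\Omega b}^2\leq\kappa\left\|\int a_t^*a_t\,dt\right\|_2\left\|\int b_t^*b_t\,dt\right\|_2.$$
\end{lemma}

\begin{proof}
By (\ref{eq_bdd}),
$$|\langle a_t^*\Omega b_t,a_s^*\Omega b_s\rangle|=|\langle a_sa_t^*\Omega,\Omega b_sb_t^*\rangle|\leq\kappa\|a_sa_t^*\|_2\|b_sb_t^*\|_2.$$
Integrate over $s$ and $t$, apply the Cauchy--Schwarz inequality, and note that
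$$\iint\|a_sa_t^*\|_2^2\,ds\,dt=\iint\tau(a_s^*a_sa_t^*a_t)\,ds\,dt=\left\|\int a_t^*a_t\,dt\right\|_2^2,$$
and similarly for $b$.
\end{proof}

The next lemma takes the place of Connes' inequality \cite[Lemma 1.2.6]{connes}. Its point is that all three bounds are linear in $\delta$.

\begin{lemma}\label{l_flags}
Let $\xi,\eta\in\cl N$ be positive elements with finite spectra, and set $\delta=\|\xi-\eta\|_2$, $q_t=\chi_{(t,\infty)}(\xi)$ and $p_t=\chi_{(t,\infty)}(\eta)$. Suppose that $p_t$ and $q_t$ are equivalent in $\cl N$ for every $t>0$. Then there is a step function $w$, constant wherever $p$ and $q$ are, such that $w_t^*w_t=p_t$, $w_tw_t^*=q_t$ and
$$\pn{w-p}\leq2\delta,\qquad\pn{w-q}\leq2\delta,\qquad\left\|\int(w_t-q_t)^*(w_t-q_t)\,dt\right\|_2\leq2\delta.$$
\end{lemma}

\begin{proof}
Let $\xi=\sum_\alpha\alpha E_\alpha$ and $\eta=\sum_\beta\beta F_\beta$ be the spectral decompositions, with the kernel projections included. The products $E_\alpha F_\beta$ are mutually orthogonal in $L^2(\cl N)$, and $\xi-\eta=\sum(\alpha-\beta)E_\alpha F_\beta$. Moreover,
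$$q_tp_t^\perp=\sum_{\beta\leq t<\alpha}E_\alpha F_\beta,\qquad q_t^\perp p_t=\sum_{\alpha\leq t<\beta}E_\alpha F_\beta.$$
After either expression is integrated against $\theta$, the coefficient of $E_\alpha F_\beta$ has modulus at most $|\alpha-\beta|$. Therefore
\begin{equation}\label{eq_linear}
\pn{qp^\perp}\leq\delta,\qquad\pn{q^\perp p}\leq\delta.
\end{equation}
The operator $D_t=(q_t-p_t)^2$ is the real part of $q_tp_t^\perp+q_t^\perp p_t$, whose integral is $\sum|\alpha-\beta|E_\alpha F_\beta$. Hence
\begin{equation}\label{eq_D}
\left\|\int D_t\,dt\right\|_2\leq\delta.
\end{equation}

We now omit the subscript $t$. Direct multiplication gives
$$D=pq^\perp p+p^\perp qp^\perp=qp^\perp q+q^\perp pq^\perp.$$
Let $qp=vc$ be the polar decomposition, where $c=(pqp)^{1/2}\leq p$. Since $\cl N$ is finite and $p\sim q$, we have $p-v^*v\sim q-vv^*$. Thus $v$ extends to a partial isometry $w$ with $w^*w=p$, $ww^*=q$ and $qp=wc$. Put
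$$d=w-qp=w(p-c).$$
We have
$$0\leq p-c\leq p-c^2=pq^\perp p\leq D$$
and
$$w(p-c)w^*\leq w(p-c^2)w^*=qp^\perp q\leq D.$$
So $d=a^*b$, where $b=(p-c)^{1/2}$ and $a=bw^*$ satisfy $a^*a\leq D$ and $b^*b\leq D$. Lemma \ref{l_cs}, applied to the vector $1\in L^2(\cl N)$, and (\ref{eq_D}) show that $\pn{d}\leq\delta$. The first two bounds now follow from (\ref{eq_linear}), because
$$w-p=d-q^\perp p,\qquad w-q=d-qp^\perp.$$
Finally, $d^*d=(p-c)^2\leq pq^\perp p$, and so
$$(w-q)^*(w-q)\leq2d^*d+2p^\perp qp^\perp\leq2D.$$
The third bound follows from (\ref{eq_D}).
\end{proof}

\begin{lemma}\label{l_contr}
Let a unital C*-algebra be represented on Hilbert spaces $\cl K$ and $\cl H$, and let $W:\cl K\to\cl H$ be a contraction intertwining the representations. The vector states of unit vectors $z\in\cl K$ and $\zeta\in\cl H$ are at distance at most $4\|Wz-\zeta\|$.
\end{lemma}

\begin{proof}
Write $\omega_y$ for the vector functional of $y$. Since $W^*W$ commutes with the first representation, $\omega_z-\omega_{Wz}$ is positive. Its norm is thus $1-\|Wz\|^2\leq2\|Wz-\zeta\|$. Also $\|\omega_{Wz}-\omega_\zeta\|\leq2\|Wz-\zeta\|$.
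\end{proof}

\subsection{The rounding estimate}

Let $(\cl M,\xi,\pi,\rho)$ be a model in which $\pi$ and $\rho$ are *-homomorphisms, with correlation $\Gamma$ and defect $\eps$. Set $\cl N=\cl X\otimes\cl M$ and $q_t=\chi_{(t,\infty)}(\xi)$, and let
$$\eta_0=\int\pi(u)\xi\pi(u)^*\,du\in\pi(\cl A)'\cap\cl N.$$
We call the model \emph{divisible} if one of the following holds:
\begin{itemize}
\item[(a)] $\cl M$ is a ${\rm II}_1$ factor;
\item[(b)] $\cl M=M_n$ and there is an integer $L$ such that, on each of the spaces $\bb C^{X_k}\otimes\bb C^n$, the rank of every $q_t$ is a multiple of $L$, and every eigenspace of $\eta_0$ is an orthogonal sum of $L$-dimensional $\pi(\cl A)$-invariant subspaces.
\end{itemize}

\begin{lemma}\label{l_eta}
Suppose that the model is divisible.
\begin{itemize}
\item[(i)] There is a positive element $\eta\in\pi(\cl A)'\cap\cl N$ with finite spectrum such that $\chi_{(t,\infty)}(\eta)\sim q_t$ in $\cl N$ for all $t>0$, and $\|\xi-\eta\|_2\leq2\sqrt\eps$.
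\item[(ii)] There is a contraction $T\in\cl N$ such that $\pi(b)T=T\rho(b)$ for all $b\in\cl A$, and $\|\xi T-\xi\|_2\leq4\sqrt\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with a Cauchy--Schwarz argument from \cite{vidick,mdls}. By (\ref{eq_defmodel}), $1-\eps$ is the inner product of the $L^2(\cl N)$-valued functions $u\mapsto\xi^{1/2}\pi(u)\xi^{1/2}$ and $u\mapsto\xi^{1/2}\rho(u)\xi^{1/2}$. The first has squared norm $\tau(\eta_0\xi)$, and the second has norm at most one. Hence
\begin{equation}\label{eq_eta0}
\tau(\eta_0\xi)\geq(1-\eps)^2\geq1-2\eps.
\end{equation}

(i) We work in each of the factors $\cl N_k=M_{X_k}\otimes\cl M$ separately. Call a projection $p\in\cl N_k$ \emph{leading} if $\chi_{(s,\infty)}(\eta_0)\leq p\leq\chi_{[s,\infty)}(\eta_0)$ in $\cl N_k$ for some $s$. If $q\in\cl N_k$ is a projection with the same trace as such a $p$, then
$$\tau(p(\eta_0-s))=\tau((\eta_0-s)_+)\geq\tau(q(\eta_0-s)),$$
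and so $\tau(p\eta_0)\geq\tau(q\eta_0)$.

There is a chain of leading projections commuting with $\pi(\cl A)$ which contains, for every $t$, a member with the same trace as the component of $q_t$ in $\cl N_k$. Indeed, in case (a) the relative commutant of $\pi(\cl A)$ in $\cl N_k$ has no minimal projections, so each eigenprojection of $\eta_0$ can be subdivided continuously inside it. In case (b), list the $L$-dimensional subspaces in order of decreasing eigenvalue and take partial sums.

Let $p_t$ be the sum over $k$ of these members. Then $p_t\sim q_t$, and $(p_t)$ is the spectral family of $\eta=\int p_t\,dt$. In particular, $\|\eta\|_2=1$. As $\eta$ commutes with $\pi(\cl A)$,
$$\tau(\eta\xi)=\tau(\eta\eta_0)=\int\tau(p_t\eta_0)\,dt\geq\int\tau(q_t\eta_0)\,dt=\tau(\xi\eta_0).$$
By (\ref{eq_eta0}), $\|\xi-\eta\|_2^2\leq4\eps$.

(ii) Let $T=\int\pi(u)\rho(u)^*\,du$. The intertwining relation follows from the invariance of Haar measure. By (\ref{eq_eta0}) and (\ref{eq_defmodel}),
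$$\int\|\xi\pi(u)-\pi(u)\xi\|_2^2\,du\leq4\eps,\qquad\int\|\pi(u)\xi-\xi\rho(u)\|_2^2\,du=2\eps.$$
Therefore $\|\xi T-\xi\|_2\leq\int\|\xi\pi(u)-\xi\rho(u)\|_2\,du\leq(2+\sqrt2)\sqrt\eps$.
\end{proof}

\begin{proposition}\label{p_round}
Suppose that the model is divisible. Let $\widetilde{\cl M}$ be the direct sum of the corners $q\cl Mq$, where $q$ runs over the non-zero values of $(q_t)_{t>0}$. There is a trace $\sigma$ on $\cl C$, factoring through $\widetilde{\cl M}$, such that
$$\|\Gamma(\omega)-\Gamma_\sigma(\omega)\|_1\leq120\sqrt{\kappa\eps}$$
for every $\kappa$ and every $\kappa$-bounded state $\omega$.
\end{proposition}

\begin{proof}
Take $\eta$ and $T$ from Lemma \ref{l_eta}, and $p_t$, $w_t$ and $\delta\leq2\sqrt\eps$ from Lemma \ref{l_flags}. View $\widetilde{\cl M}$ as the algebra of step functions $m$ with $m_t\in q_t\cl Mq_t$ that are constant wherever $q$ is. Since $\int q_t\,2t\,dt=\xi^2$, the formula
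$$\tilde\tau(m)=\int\tau(m_t)\,2t\,dt$$
defines a faithful normal trace on $\widetilde{\cl M}$ with $\tilde\tau(1)=1$. As $p_t$ commutes with $\pi(\cl A)$,
$$\tilde\pi(a)_t=w_t\pi(a)w_t^*$$
defines a unital *-homomorphism $\tilde\pi:\cl A\to\cl X\otimes\widetilde{\cl M}$. Let $\sigma$ be the trace on $\cl C$ associated with the model $(\widetilde{\cl M},1,\tilde\pi,\tilde\pi)$.

\smallskip
\emph{Step 1: the output states.}
Let $\omega$ be a $\kappa$-bounded state on $\cl X\otimes\cl X\otimes M_R$, with GNS space $K$ and cyclic vector $\Omega_0$. Let $x\in\cl X$ act on $K$ from the left as $x\otimes1\otimes1$, and from the right as $1\otimes x^{\rm t}\otimes1$. Then $\cl H=K\otimes L^2(\cl M)$ carries mutually commuting left and right actions of $\cl N$ and an action of $M_R$. The vector $\Omega=\Omega_0\otimes1$ commutes with $\cl M$. It satisfies (\ref{eq_bdd}), because $\omega$ is $\kappa$-bounded. By (\ref{eq_model}),
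\begin{equation}\label{eq_out1}
\Gamma(\omega)(a\otimes b^{\rm t}\otimes r)=\langle r\,\pi(a)\,\Omega\xi\,\rho(b),\Omega\xi\rangle.
\end{equation}
Let $\cl K=L^2((0,\infty),2t\,dt;\cl H)$, with the pointwise actions, and define $z\in\cl K$ by $z_t=w_t^*\Omega w_t$. Using $q_t\Omega=\Omega q_t$, we obtain
\begin{equation}\label{eq_out2}
\begin{split}
\Gamma_\sigma(\omega)(a\otimes b^{\rm t}\otimes r)
&=\int\langle r\,\tilde\pi(a)_t\,\Omega q_t\,\tilde\pi(b)_t,\Omega q_t\rangle\,2t\,dt\\
&=\langle r\,\pi(a)\,z\,\pi(b),z\rangle.
\end{split}
\end{equation}
In particular, $z$ is a unit vector.

\smallskip
\emph{Step 2: a Pettis norm estimate.}
Put $h=w-q$. Since $qh=h$ and $w^*q=w^*$,
$$z=w^*\Omega(q+h)=w^*\Omega+(q+h^*)\Omega h=w^*\Omega+\Omega h+h^*\Omega h.$$
Hence the step function $y=z-p\Omega$ equals $(w-p)^*\Omega+\Omega h+h^*\Omega h$. By (\ref{eq_bdd}) and Lemma \ref{l_flags}, each of the first two terms has Pettis norm at most $2\sqrt\kappa\,\delta$. By Lemmas \ref{l_cs} and \ref{l_flags}, so does the third. Thus
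\begin{equation}\label{eq_y}
\pn{y}\leq6\sqrt\kappa\,\delta.
\end{equation}
Note also that $p_ty_t=y_t$.

\smallskip
\emph{Step 3: an intertwiner.}
Write $\eta=\sum_\beta\beta F_\beta$, set $g_t=\sum_{\beta>t}\beta^{-1}F_\beta$, and define $V:\cl K\to\cl H$ by
$$Vf=\int g_tf_t\,2t\,dt.$$
Its adjoint sends $\zeta$ to $(g_t\zeta)_t$, and $\int g_t^2\,2t\,dt=\sum_{\beta>0}F_\beta\leq1$. So $V$ is a contraction. It intertwines the left actions of $\pi(\cl A)$, the right actions of $\cl N$ and the actions of $M_R$. Moreover, $V(p\Omega)=\eta\Omega$.

Let $\gamma$ be the Cauchy probability measure on $\bb R$, whose Fourier transform is $e^{-|x|}$. For $\beta>t$ we have $t/\beta=\int(t/\beta)^{is}\,d\gamma(s)$. With the contractions $\eta^{-is}=\sum_{\beta>0}\beta^{-is}F_\beta$, this reads
$$tg_t=\int_{\bb R}t^{is}\eta^{-is}p_t\,d\gamma(s).$$
Since $p_ty_t=y_t$, it follows that
$$Vy=2\int_{\bb R}\eta^{-is}\left(\int_0^\infty t^{is}y_t\,dt\right)d\gamma(s).$$
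By (\ref{eq_y}), $\|Vy\|\leq2\pn{y}\leq12\sqrt\kappa\,\delta$. Therefore
$$\|Vz-\Omega\xi\|\leq\|Vy\|+\|(\eta-\xi)\Omega\|\leq13\sqrt\kappa\,\delta\leq26\sqrt{\kappa\eps}.$$

Finally, let $Wf=(Vf)T$. This contraction intertwines the representations of $\cl A\otimes\cl A\otimes M_R$ that appear in (\ref{eq_out2}) and (\ref{eq_out1}), and
$$\|Wz-\Omega\xi\|\leq\|(Vz-\Omega\xi)T\|+\|\Omega(\xi T-\xi)\|\leq30\sqrt{\kappa\eps}.$$
Lemma \ref{l_contr} completes the proof.
\end{proof}

\section{Almost concurrent correlations}\label{s_main}

\subsection{The stability theorem}

\begin{theorem}\label{th_main}
Let ${\rm x}\in\{{\rm q},{\rm qa},{\rm qc}\}$ and $\Gamma\in\cl Q_{\rm x}$. There is a trace $\sigma$ on $\cl C(\cl X,\cl A)$ such that the concurrent correlation $\Gamma_\sigma$ belongs to $\cl Q_{\rm x}$ and
\begin{equation}\label{eq_main}
\|\Gamma(\omega)-\Gamma_\sigma(\omega)\|_1\leq120\sqrt{\kappa\,\eps(\Gamma)}
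\end{equation}
for every $\kappa$, every finite set $R$ and every $\kappa$-bounded state $\omega$ on $\cl X\otimes\cl X\otimes M_R$. Moreover,
\begin{itemize}
\item[(i)] if ${\rm x}={\rm q}$, then $\sigma$ can be taken finite dimensional;
\item[(ii)] if ${\rm x}={\rm qa}$, then $\sigma$ can be taken to be a weak* limit of finite dimensional traces;
\item[(iii)] if all blocks of $\cl A$ have the same size, and this size divides every $|X_k|$, then the statement also holds for ${\rm x}={\rm loc}$, with $\sigma$ a convex combination of characters.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Gamma\in\cl Q_{\rm q}$. By Lemma \ref{l_models}, it has a model over a matrix algebra $\cl M$ in which $\pi$ and $\rho$ are *-homomorphisms. Let $L$ be a common multiple of the numbers $|A_l|$, and pass to the model $(\cl M\otimes M_L,\xi\otimes1,\pi\otimes1,\rho\otimes1)$, which has the same correlation. The ranks of the projections $q_t$ are now multiples of $L$. Each eigenspace of $\eta_0$ is a sum of spaces $H_0\otimes\bb C^L$, where $H_0$ is irreducible for $\pi(\cl A)$. As $\dim H_0$ divides $L$, the $L$ copies of $H_0$ can be grouped into invariant subspaces of dimension $L$. The model is therefore divisible, and Proposition \ref{p_round} gives (\ref{eq_main}) with a finite dimensional trace.

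Let $\Gamma\in\cl Q_{\rm qa}$ (resp.\ $\Gamma\in\cl Q_{\rm qc}$). Write $\Gamma=\lim\Gamma_j$, where each $\Gamma_j$ is quantum (resp.\ has a model over a ${\rm II}_1$ factor, with *-homomorphisms, as provided by Lemma \ref{l_models}). The previous paragraph (resp.\ Proposition \ref{p_round}) gives traces $\sigma_j$ satisfying (\ref{eq_main}) for $\Gamma_j$. Since $\eps(\Gamma_j)\to\eps(\Gamma)$, any weak* cluster point $\sigma$ of $(\sigma_j)$ has the required properties.

For (iii), let $L$ be the common size of the blocks. A product channel has a model over $\bb C$, and hence, by Lemma \ref{l_models}(iii), one over $M_n$ with *-homomorphisms and $\xi=\sqrt n\,\epsilon_{1,1}$. On $\bb C^{X_k}\otimes\bb C^n$, the rank of $q_t$ is $|X_k|$ or $0$, and every irreducible subspace has dimension $L$. So this model is divisible. Here $\widetilde{\cl M}=\bb C$, so the trace given by Proposition \ref{p_round} is a character, and its correlation is a product channel. The general case follows by taking convex combinations, since the defect is affine and the square root is concave.
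\end{proof}

\begin{corollary}\label{c_qns}
Let ${\rm x}\in\{{\rm q},{\rm qa},{\rm qc}\}$, and let $\Gamma:M_X\otimes M_X\to M_A\otimes M_A$ be a QNS correlation in $\cl Q_{\rm x}$ with $\Tr(\Gamma(J_X)J_A)=1-\eps$. There is $\Gamma'\in\cl Q_{\rm x}$ with $\Gamma'(J_X)=J_A$ such that the normalised Choi matrices of $\Gamma$ and $\Gamma'$ differ by at most $120\sqrt\eps$ in trace norm, and
$$\|\Gamma-\Gamma'\|_\diamond\leq120\sqrt{|X|\,\eps}.$$
If $|A|$ divides $|X|$, the same holds for ${\rm x}={\rm loc}$.
\end{corollary}

\begin{proof}
The input state that produces the normalised Choi matrix is $1$-bounded. Every state is $|X|$-bounded, and the diamond norm of a difference of channels is attained at a state.
\end{proof}

\subsection{Tracial descriptions}

We use two equivalent characterisations of the amenability of a trace $\sigma$ on $\cl C$ \cite[Theorem 6.2.7]{bo}. The first is that $c\otimes d^{\rm op}\mapsto\sigma(cd)$ defines a state on $\cl C\otimes_{\min}\cl C^{\rm op}$. The second is that there are ucp maps $\phi_j:\cl C\to M_{n_j}$ with $\tr\circ\phi_j\to\sigma$ and $\|\phi_j(cd)-\phi_j(c)\phi_j(d)\|_2\to0$ for all $c,d\in\cl C$.

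\begin{theorem}\label{th_exact}
Let $\Gamma$ be a channel from $\cl X\otimes\cl X$ to $\cl A\otimes\cl A$. Then $\Gamma$ is a concurrent element of
\begin{itemize}
\item[(i)] $\cl Q_{\rm qc}$ if and only if $\Gamma=\Gamma_\sigma$ for a trace $\sigma$ on $\cl C$;
\item[(ii)] $\cl Q_{\rm qa}$ if and only if $\Gamma=\Gamma_\sigma$ for an amenable trace $\sigma$ on $\cl C$;
\item[(iii)] $\cl Q_{\rm q}$ if and only if $\Gamma=\Gamma_\sigma$ for a finite dimensional trace $\sigma$ on $\cl C$;
\item[(iv)] $\cl Q_{\rm loc}$ if and only if $\Gamma=\Gamma_\sigma$ for an abelian trace $\sigma$ on $\cl C$.
\end{itemize}
\end{theorem}

\begin{proof}
The forward implications in (i)--(iii) are the case $\eps(\Gamma)=0$ of Theorem \ref{th_main}. For (ii), note that weak* limits of finite dimensional traces are amenable, by the first characterisation. The reverse implications in (i) and (iii) were observed in Section \ref{s_prel}. If $\sigma$ is amenable, let $\Phi_j$ be the composition of the universal *-homomorphism $\cl A\to\cl X\otimes\cl C$ with $\id\otimes\phi_j$. The models $(M_{n_j},1,\Phi_j,\Phi_j)$ give quantum correlations converging to $\Gamma_\sigma$, which completes (ii).

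If a convex combination of product channels, with non-zero weights, is concurrent, then so is each of its terms. For a model $(\bb C,1,\Phi,\Psi)$ of such a term, (\ref{eq_defmodel}) reads $\int\mu(\Phi(u)\Psi(u)^*)\,du=1$. As $\Phi(u)$ and $\Psi(u)$ are contractions, they are equal and unitary for every $u$. All unitaries thus lie in the multiplicative domain of $\Phi$, so $\Phi=\Psi$ is a *-homomorphism and the term arises from a character of $\cl C$. Conversely, an abelian trace lies in the closed convex hull of the characters, and $\cl Q_{\rm loc}$ is closed and convex.
\end{proof}

Now let $\cl X=M_X$ and $\cl A=M_A$, and write the universal *-homomorphism as $\epsilon_{a,a'}\mapsto(c_{x,x',a,a'})_{x,x'}$. Formula (\ref{eq_model}) becomes
$$\Gamma_\sigma(\epsilon_{x,x'}\otimes\epsilon_{y,y'})=\sum_{a,a',b,b'}\sigma(c_{x,x',a,a'}c_{y',y,b',b})\,\epsilon_{a,a'}\otimes\epsilon_{b,b'}.$$
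The algebra $\cl C$ is a quotient of the algebra $\cl C_{X,A}$ of a universal stochastic operator matrix. Thus Theorem \ref{th_exact} contains \cite[Theorem 4.1]{bhtt}, and identifies the quotient on which that theorem has a converse.

Recall that the Brown algebra is the universal C*-algebra generated by the entries of a unitary matrix $(u_{a,x})_{a,x\in X}$, and that $\cl C_X$ is its C*-subalgebra generated by the elements $u_{a,x}^*u_{a',x'}$. The following answers the question raised after \cite[Theorem 4.3]{bhtt}.

\begin{corollary}\label{c_brown}
The assignment $c_{x,x',a,a'}\mapsto u_{a,x}^*u_{a',x'}$ defines an isomorphism of $\cl C(M_X,M_X)$ onto $\cl C_X$. Consequently, the concurrent approximately quantum QNS correlations on $M_X\otimes M_X$ are exactly those that arise from amenable traces on $\cl C_X$.
\end{corollary}

\begin{proof}
The universal property gives a surjection onto $\cl C_X$. Any two unital *-representations of $M_X$ on the same Hilbert space are unitarily equivalent. So every unital *-homomorphism $M_X\to M_X\otimes\cl B(H)$ has the form $S\mapsto U^*(S\otimes1)U$ for a unitary $U=(U_{a,x})$. Hence every representation of $\cl C(M_X,M_X)$ factors through the surjection, which is therefore injective. Now apply Theorem \ref{th_exact}(ii).
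\end{proof}

\begin{remark}
\rm The characters of $\cl C(M_X,M_A)$ correspond to the unital *-homomorphisms $M_A\to M_X$. By Theorem \ref{th_exact}(iv), concurrent local QNS correlations exist if and only if $|A|$ divides $|X|$. The divisibility assumption in Corollary \ref{c_qns} is therefore necessary.
\end{remark}

\section{Synchronous games and optimality}\label{s_sharp}

\subsection{Almost synchronous correlations}

Consider a game with question set $X$, answer set $A$ and a symmetric question distribution $\nu$ on $X\times X$, whose marginal $\mu$ has full support. Following \cite{mdls}, we call the game \emph{$\alpha$-synchronous} if equal questions are won exactly by equal answers, and $\nu(x,x)\geq\alpha\mu(x)$ for all $x$.

\begin{corollary}\label{c_class}
Let $p$ be a local, quantum, approximately quantum or quantum commuting classical correlation.
\begin{itemize}
\item[(i)] Let $\eps(p)$ be given by (\ref{eq_classdef}). There is a synchronous correlation $p'$ of the same class such that, for every distribution $\nu$ on $X\times X$ with both marginals equal to $\mu$,
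$$\sum_{x,y}\nu(x,y)\sum_{a,b}|p(a,b|x,y)-p'(a,b|x,y)|\leq120\sqrt{\eps(p)}.$$
\item[(ii)] If $p$ wins an $\alpha$-synchronous game with probability $1-\eps$, then some synchronous correlation of the same class wins it with probability at least $1-61\sqrt{\eps/\alpha}$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), apply Theorem \ref{th_main} to $\cl X=\cl D_X$, $\cl A=\cl D_A$ and the $1$-bounded state in which $(x,y)$ is drawn from $\nu$ and copied to the reference system. In (ii) we have $\eps(p)\leq\eps/\alpha$, and the winning probabilities of $p$ and $p'$ differ by at most half of the sum in (i).
\end{proof}

\subsection{Optimality}

For quantum outputs, a simple example shows that (\ref{eq_main}) is sharp up to the constant. Taking $e=1$ below covers Corollary \ref{c_qns} as regards the exponent, and taking $\cl X=\cl D_X$ shows that the factor $\sqrt\kappa$ is needed.

\begin{proposition}\label{p_quantum}
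Let $\cl A=M_A$ with $|A|\geq2$, let $e\in\cl X$ be a non-zero central projection, and let $\kappa=1/\mu(e)$ and $0\leq\eps\leq1/\kappa$. There are $\Gamma\in\cl Q_{\rm q}$ with $\eps(\Gamma)=\eps$ and a $\kappa$-bounded state $\omega$ such that $\|\Gamma(\omega)-\Gamma'(\omega)\|_1=2\sqrt{\kappa\eps}$ for every concurrent $\Gamma'$.
\end{proposition}

\begin{proof}
Choose a unit vector $\psi\in\bb C^A\otimes\bb C^A$ with $|\langle\psi,\mathfrak m_A\rangle|^2=1-\kappa\eps$. The players share $\psi$ and $\mathfrak m_A$. Each measures $\{e,1-e\}$ on the input, and returns their half of $\psi$ on the first outcome and their half of $\mathfrak m_A$ on the second. The defect is $\mu(e)\kappa\eps=\eps$. The state $\omega(x\otimes y^{\rm t})=\kappa\mu(exy)$ is $\kappa$-bounded and dominated by $\kappa\omega_\mu$. Hence every concurrent $\Gamma'$ sends it to $J_A$, whereas $\Gamma$ sends it to the pure state $\psi$.
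\end{proof}

In the classical case, the obstruction comes from identities satisfied by traces. By a \emph{symmetry} we mean a self-adjoint unitary. The next example is a perturbation of three projections with scalar sum; such families are used in \cite{dpp,mps}.

\begin{proposition}\label{p_three}
Let $X=\{1,2,3\}$ and $A=\{\pm1\}$, and let $\mu$ and $\nu$ be uniform. For every $\eps\in[0,1/4]$ there is a quantum correlation $p$ with $\eps(p)=\eps$ whose distance, in the sense of Corollary \ref{c_class}(i), from every synchronous quantum commuting correlation is at least $\sqrt\eps/9$.
\end{proposition}

\begin{proof}
Consider the functional
$$\Lambda(p)=\sum_{a,b}a\bigl(p(a,b|1,1)-p(a,b|2,2)\bigr)-2\sum_{x,y,a,b}ab\,p(a,b|x,y).$$
A synchronous quantum commuting correlation $p'$ is given by a trace $\tau$ and symmetries $s_1,s_2,s_3$. Put $S=s_1+s_2+s_3$. Expanding $S^2$, we find that
$$\tau(s_1-s_2)=\tau(S^2(s_1-s_2))\leq2\tau(S^2),$$
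that is, $\Lambda(p')\leq0$.

Now let the players share $\cos\theta\,e_0\otimes e_0+\sin\theta\,e_1\otimes e_1$, where $0\leq\theta\leq\pi/4$. On question $x$, they measure
$$\begin{pmatrix}\cos\phi_x&\sin\phi_x\\ \sin\phi_x&-\cos\phi_x\end{pmatrix},\qquad\phi_x=2\pi(x-1)/3.$$
These three symmetries sum to zero, so $\Lambda(p)=\frac32\cos2\theta$. Also $\eps(p)=(1-\sin2\theta)/4$, which takes every value in $[0,1/4]$, and $\cos^22\theta\geq4\eps(p)$. Thus $\Lambda(p)-\Lambda(p')\geq3\sqrt{\eps(p)}$. The coefficients of $\Lambda$ have modulus at most $3$, so this difference is at most $27$ times the distance from $p$ to $p'$.
\end{proof}

A lower bound on distances leaves open the possibility that the values of games behave better. We finish by showing that they do not. The construction combines the magic square \cite{mermin,peres} with a slowly varying state, in the spirit of embezzlement \cite{vdh}.

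\begin{theorem}\label{th_games}
There are constants $c,C>0$ and $\frac17$-synchronous games $\cl G_n$, for odd $n\geq5$, such that the quantum value of $\cl G_n$ is at least $1-C/n^2$, while every synchronous quantum commuting correlation wins $\cl G_n$ with probability at most $1-c/n$.
\end{theorem}

\begin{proof}
Write $n=2m+1$. A magic square is a $3\times3$ array of $\pm1$-valued variables. Its six \emph{lines} are its rows and columns. The product along the third column is required to be $-1$, and the product along every other line $+1$. Take one square for each $i\in\bb Z_n$.

The questions of $\cl G_n$ are a symbol $\ast$ and the pairs $(i,\ell)$, where $\ell$ is a line. An answer to $(i,\ell)$ is an assignment to that line of the $i$-th square with the required product. An answer to $\ast$ is an element $a\in\bb Z_n$. For each $i$, it assigns to the top left variable of the $i$-th square the value $+1$ if $a-i\in\{1,\dots,m\}$, and $-1$ otherwise. (To have a single answer set, label the four assignments of a line by elements of $\bb Z_n$, with repetitions.) The referee picks $i$ uniformly, and then picks the two questions independently and uniformly from $\ast$ and the six pairs $(i,\ell)$. The players win if their answers agree on all common variables, and are equal when the questions are. This game is $\frac17$-synchronous.

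\smallskip
\emph{Synchronous strategies.}
Such a strategy is given by projection-valued measures in a tracial von Neumann algebra. Let $\lambda_i$ be its losing probability given $i$. In the $i$-th square, let $r_{jk}$ and $c_{jk}$ be the symmetries attached to the $(j,k)$-variable by its row and by its column, and let $Z_i$ be the symmetry attached to the top left variable by $\ast$. Two questions with symmetries $s$ and $s'$ for the same variable disagree on it with probability $\frac14\|s-s'\|_2^2$. So $\|r_{jk}-c_{jk}\|_2$ and $\|Z_i-r_{11}\|_2$ are at most $\gamma_i=14\sqrt{\lambda_i}$. In the chain
\begin{multline*}
r_{21}r_{11}r_{22}r_{12}\approx c_{21}c_{11}c_{22}c_{12}=c_{31}c_{32}\approx r_{31}r_{32}=r_{33}\\
\approx c_{33}=-c_{23}c_{13}\approx-r_{23}r_{13}=-r_{21}r_{22}r_{11}r_{12}
\end{multline*}
we make nine substitutions, each costing at most $\gamma_i$ in $\|\cdot\|_2$. Hence $K_i=\frac12(Z_ir_{22}+r_{22}Z_i)$ satisfies $\|K_i\|_2\leq\frac{11}{2}\gamma_i=77\sqrt{\lambda_i}$. Expanding $K_i^2$ gives $\tau(Z_i)=\tau(K_i^2Z_i)$, and so $|\tau(Z_i)|\leq77^2\lambda_i$. But $\sum_iZ_i=-1$. The losing probability $\frac1n\sum_i\lambda_i$ is therefore at least $77^{-2}/n$.

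\smallskip
\emph{A quantum strategy.}
On $\ell^2(\bb N)$, let $P_a^\ast$ be the projection onto the coordinates $j\equiv a\pmod n$. The associated symmetry $Z_i$ equals $+1$ on a periodic set $S_i\subseteq\bb N$ of density $m/n$, and $-1$ on its complement. Let $f_i$ be the involution of $\bb N$ that exchanges, for every $k$, the $k$-th elements of $S_i$ and of its complement. Its permutation operator $Y_i$ anticommutes with $Z_i$. If $Z$ and $Y$ are anticommuting symmetries on $\bb C^2$, then
$$\begin{pmatrix}Z_i\otimes1&1\otimes Z&Z_i\otimes Z\\ 1\otimes Y&Y_i\otimes1&Y_i\otimes Y\\ Z_i\otimes Y&Y_i\otimes Z&Z_iY_i\otimes YZ\end{pmatrix}$$
is an operator solution of the $i$-th square. We thus obtain projection-valued measures $(P_a^x)_a$ on $\ell^2(\bb N)\otimes\bb C^2$, one for each question $x$, such that $P_a^xP_b^y=0$ whenever $(x,y,a,b)$ loses.

Let $\xi={\rm diag}(\xi_j)\otimes I_2/\sqrt2$, where $\xi_j$ is proportional to $e^{-j/n^2}$ and $\sum_j\xi_j^2=1$. Put $p(a,b|x,y)=\|P_a^x\xi P_b^y\|_{\rm HS}^2$, where $\|\cdot\|_{\rm HS}$ is the Hilbert--Schmidt norm. Truncating $\xi$ shows that $p$ is approximately quantum. On a losing quadruple, $P_a^x\xi P_b^y=[P_a^x,\xi]P_b^y$. So the losing probability is at most $\max_x\sum_a\|[P_a^x,\xi]\|_{\rm HS}^2$. The term $x=\ast$ vanishes. For $x=(i,\ell)$, the four non-zero projections $P_a^x$ are fixed polynomials in $Y_i\otimes1$ and symmetries that commute with $\xi$. The losing probability is thus bounded by an absolute constant times the maximum over $i$ of
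$$\sum_j(\xi_j-\xi_{f_i(j)})^2\leq2n^{-4}\sum_j\xi_j^2\,|f_i(j)-j|^2.$$
The $k$-th elements of $S_i$ and of its complement are $kn/m+O(n)$ and $kn/(m+1)+O(n)$, whence $|f_i(j)-j|=O(j/n+n)$. Since $\sum_j\xi_j^2j^2=O(n^4)$, the right hand side is $O(n^{-2})$.
\end{proof}

\end{document}
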